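# Uniform Dispersion of a Swarm under Arbitrary Faults

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a swarm of simple robots, entering an unknown $n$-vertex graph through source vertices, can occupy every vertex while an adversary crashes any robots it likes, rewrites their memories, and changes edges. Amir and Bruckstein gave a linear-time rule for the case in which only moving robots crash, and asked whether other faults can be tolerated. We answer this for graphs of bounded degree.

In their asynchronous setting, with two robots per vertex, we give a local rule that stores $O(\log\log n)$ bits per robot. From any initial configuration, and despite $f$ arbitrary faults, it covers each vertex within time $O((n+f)\log n)$ with high probability. Time $\Omega(n+f)$ is necessary.

In synchronous time, with a constant number of robots per vertex and $k$ sources, a deterministic rule takes $O(\mathrm{OPT}\cdot\log(k+1)+f)$ rounds, where OPT is the offline fault-free makespan. This is optimal for one source. For several sources it gives the competitive ratio previously known for fault-free planar grids. Given an estimate of OPT, a variant keeps the whole graph covered in all but $O((\mathrm{OPT}+f)\log^2n)$ rounds.

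Neither rule builds a spanning tree. Both give the flow of robots a momentum that no single fault can change by much.

## I. Introduction

The case for robotic swarms rests on redundancy: many cheap robots should be able to finish a mission that any one of them would fail. A basic test of this claim is *uniform dispersal*, introduced by Hsiang et al. [2]. Robots enter an unknown graph through one or more sources and must place a robot on every vertex.

Amir and Bruckstein [1] showed that dispersal survives random activation times, traffic, and a constant rate of crashes. Their settled robots form a spanning tree, down which the mobile robots travel. The result depends on this tree being safe. On a path, reversing one pointer can stop the swarm forever. Their paper ends by asking about Byzantine robots and changing environments. We consider three complications together.

**Crashes of settled robots.** The robots that guide the swarm may disappear, along with what they know.

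**Corrupted memory.** A robot may display false information that its neighbours cannot recognise as false.

**Changing environments.** Passages may open and close during the mission.

One could rebuild the tree after each fault. But a fault may mislead the swarm for a time proportional to the size of the environment, and meanwhile more faults arrive. We want the delay per fault to be nearly independent of that size.

We therefore use no tree. Each edge carries a small signed number, and robots tend to move in its direction. Call the sum of these numbers along a path the *momentum* of the path. A path from a source to an uncovered vertex is fed momentum at a steady rate, while a fault changes only a few terms of the sum. We show that the swarm cannot keep disposing of this momentum unless robots keep entering or faults keep occurring.

**Physical constraints and asynchronicity.** Our first rule uses the physical model of [1]. Robots activate at independent exponential times, and a vertex has room for one settled and one mobile robot.

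**Adversarial faults.** The adversary sees the entire history. With one fault it may replace the contents of a vertex arbitrarily, or insert or delete an edge. It also chooses the initial configuration. We require only that some unknown routes from the sources to the vertices remain open.

**Results.** Let $\tau$ be the supply time of the environment (Definition II.2). It equals $n$ for one source and is always $O(\mathrm{OPT})$.

1. In asynchronous time, each vertex is covered within time $O((n+f)\log n)$. If faults continue at rate $\varphi$, the long-run expected number of uncovered vertices is $O(\varphi\tau\log n)+o(1)$ (Theorem III.1). For one source, both bounds are optimal up to the logarithm.
2. In synchronous time, each vertex is covered within $O(\tau\log(k+1)+f)$ rounds. A variant has all vertices covered simultaneously in all but $O((\tau+f)\log^2n)$ rounds (Theorem III.8).

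Unlike [1], we assume bounded degree and a known polynomial upper bound on $n$. Constants depend on the degree bound.

### A. Related work

Hsiang et al. [2] treat synchronous finite automata in grid regions. They obtain makespan $2n-1$ for one door and competitive ratio $O(\log(k+1))$ for $k$ doors. Their multi-door algorithm follows walls, and so uses planarity. Later work treats asynchrony [3] and energy [4]. We know of no earlier time bound for this problem under adversarial corruption of memory, and no earlier logarithmic competitive ratio for a local rule outside the plane. The rows of Table I make different assumptions, so none contains another.

| Reference | Environment | Time | Robots per vertex | Faults | Time bound |
|---|---|---|---|---|---|
| [2] | Grid | Synch. | 1 | None | $O(\mathrm{OPT}\log(k+1))$ |
| [1] | Arbitrary | Stochastic asynch. | 2 | Mobile robots crash | $O(n)$ |
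| Theorem III.1 | Bounded degree | Stochastic asynch. | 2 | Arbitrary | $O((n+f)\log n)$ |
| Theorem III.8 | Bounded degree | Synch. | $O(1)$ | Arbitrary | $O(\mathrm{OPT}\log(k+1)+f)$ |

*Table I. Guarantees for uniform dispersal.*

A related problem, also called dispersion, starts robots with identifiers inside a graph whose vertices have unlimited capacity [5]. Byzantine robots have been studied there [6]. Self-stabilization [7] concerns recovery after faults stop, and is possible with very little memory [8]. Time-adaptive protocols [9] recover from a batch of faults in a time depending on its size. Our bounds also hold while faults continue.

Several ingredients come from elsewhere. Walkers repelled by their own traces are familiar in ant robotics [10]. Our asynchronous rule is a many-particle relative of lifted Markov chains [11], event-chain Monte Carlo [12], and self-repelling walks with a stationary Gibbs environment [13]. The cancellation in Lemma III.6 is modelled on these. Proposition III.7 resembles the fluctuation relations used for Maxwell's demon [14].

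Our synchronous rule builds on second-order diffusion [15] and on primal-dual dynamics [16, 17]. It rounds flows by accumulating errors, as in [18], and its analysis uses a cross term in the manner of hypocoercivity [19]. What we add is a way to run such dynamics with nearly empty vertices, bounded capacity, and adversarial faults.

## II. Model and System

The environment is a graph $G$ with $n\ge2$ vertices, of which $k\ge1$ are *sources*. Degrees are at most $\Delta$. The letters $C$ and $c$ denote positive constants that depend only on $\Delta$ and may change from line to line.

A vertex is *covered* if it holds a settled robot. A covered vertex may also hold one mobile robot. Each source $s$ is joined by an extra edge to an outside location $o_s$, its *entrance*. An entrance always holds a mobile robot, which is replaced when it leaves. The $N=n+k$ vertices and entrances are called *sites*.

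Settled robots never move and serve only as memory. Mobile robots are anonymous and keep no memory between activations. Each is activated by an independent Poisson clock of rate 1. An activated robot senses its own and the neighbouring sites. It may move one step or rewrite the memory of the settled robot beneath it. A robot at $o_s$ writes to the settled robot at $s$. As in [4], we count only persistent memory.

**Marks.** Fix a positive integer $J$ and let $\Lambda=J^{-1}\mathbb Z$. Each edge, including each entrance edge, has a *mark*
$$j(u,v)=-j(v,u)\in\Lambda\cap[-J,J].$$
To implement this, a settled robot stores one residue modulo $2J^2+1$ for each incident edge, initially zero. A site without a settled robot contributes zero. The difference of the two residues determines $Jj(u,v)$. Thus either endpoint can set a mark, settling changes no mark, and every memory content is legal. For $J=\Theta(\log n)$, a robot stores $O(\log\log n)$ bits.

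**Definition II.1.** A *fault* is one of the following events:

- The robots and memory contents at one vertex are replaced arbitrarily, subject to the capacity.
- One edge of $G$ is deleted, or is inserted with an arbitrary mark, subject to the degree bound.

The adversary knows the past and present, but not future random choices. We write $f(t)<\infty$ for the number of faults up to time $t$. We write $U(t)$ for the set of uncovered vertices after all events at time $t$. A crash in transit, as in [1], is a move followed immediately by one fault.

We fix a spanning subgraph $G_0$, unknown to the robots, whose edges are never deleted and in which each vertex is connected to a source. In a static environment, $G_0=G$.

**Definition II.2.** The *supply time* $\tau$ is the least integer for which there are simple paths $P_v$ in $G_0$, one from a source to each vertex $v$, such that each path has at most $\tau$ vertices and each vertex lies on at most $\tau$ paths.

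We fix such paths for the analysis. Clearly $n/k\le\tau\le n$. Also $\tau=O(\mathrm{OPT})$, where OPT is the makespan of the best centralized, fault-free, synchronous schedule on $G_0$ with constant vertex capacity. Indeed, the robots' trajectories have length $O(\mathrm{OPT})$, and only $O(\mathrm{OPT})$ of them visit any vertex.

## III. Dispersal and Momentum

Put $\pi(z)=1/\cosh z$, $\lambda=1/(\Delta+1)$ and $z_+=\max(z,0)$.

> **Algorithm 1.** Local rule for a mobile robot activated at site $u$.
>
> If $u$ is the entrance of an uncovered source, move to the source and settle. Otherwise toss a fair coin.
>
> **Heads (push).** Draw $z\in\Lambda$ with probability proportional to
> $$\Big(1+\lambda\sum_{v\sim u}\tanh\big(j(u,v)+z\big)\Big)\prod_{v\sim u}\pi\big(j(u,v)+z\big).$$
> Add $z$ to every mark $j(u,v)$. Then *reset* to zero any mark whose absolute value exceeds $J$.
>
> **Tails (step).** Choose at most one neighbour, choosing $v$ with probability $\lambda(\tanh j(u,v))_+$. If $v$ has no mobile robot, move to $v$, and settle if $v$ is uncovered.

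The product in a push keeps marks small. The other factor biases them away from the robot, which then tends to follow them. Our main asynchronous result is the following.

**Theorem III.1.** There are constants $C_1,C$ such that, if $J\ge C_1\ln n$, Algorithm 1 satisfies the following from every initial configuration and against every adversary.

**(a)** Let $f\ge0$ and $t\ge CJ(n+f)$. The probability that $f(t)\le f$ and some vertex is uncovered throughout $[0,t]$ is at most $e^{-t/C}$.

**(b)** For every $t$,
$$\mathbb E\int_0^t|U(t')|\,dt'\le C\tau\Big(J\big(n+\mathbb Ef(t)\big)+t\,n^{-5}\Big).$$

Take $J=\Theta(\log n)$. Since the initial configuration is arbitrary, the theorem applies to every time window. It has several consequences.

- One fault per $C\log n$ time units can be tolerated while each vertex is still covered within time $O(n\log n)$. If no covered vertex becomes uncovered, this bounds the makespan.
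- If faults stop, dispersal completes within a further time $O(n\log n)$, with high probability.
- Suppose $b$ Byzantine robots, settled or mobile, each take an arbitrary local action at rate 1. Each action amounts to $O(1)$ faults. In the long run they keep $O(b\tau\log n)$ vertices uncovered on average.
- Suppose every robot fails at rate $p$, so that the number of errors grows with the swarm. The long-run uncovered fraction is $O(p\tau\log n)+o(1)$.

### A. Analysis

We assign a score to each execution. We show that a vertex that stays uncovered forces a large score, and then that large scores are exponentially unlikely. We begin with two facts about pushes, proved in the Appendix.

**Lemma III.2.** Let $1\le d\le\Delta+1$ and $y_1,\dots,y_d\in\mathbb R$. Put $w(z)=\prod_i\pi(y_i+z)$ and $\sigma(z)=\sum_i\tanh(y_i+z)$. Then
$$\Big|\sum_{z\in\Lambda}w(z)\sigma(z)\Big|\le Ce^{-J}\sum_{z\in\Lambda}w(z).$$

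An entrance has a single edge. A push there replaces $j(o_s,s)$, before any reset, by a fresh variable $\xi\in\Lambda$. Its law is proportional to $\pi(\xi)(1+\lambda\tanh\xi)$, independently of the past.

**Lemma III.3.** The mean $\mu=\mathbb E\xi$ is at least $c$, and $\mathbb Ee^{|\xi|/2}\le C$. There is an absolute constant $C_0$ such that, for $|\theta|\le1/2$,
$$\sum_{z\in\Lambda}\pi(z)e^{\theta z-C_0\theta^2}\le\sum_{z\in\Lambda}\pi(z).$$

#### 1) Scores

Give each vertex a weight $a_v$, in one of two ways:

- For part (a), one fixed target vertex has weight 1 and all others have weight 0.
- For part (b), a vertex has weight $1/\tau$ while uncovered and weight 0 while covered.

Let $\rho_s$ be the total weight of the vertices whose paths start at $s$. In both cases $0\le\rho_s\le1$, and $\rho_s$ is determined by the set of covered vertices.

Number the pushes made at entrances up to time $t$. For the $i$-th, let $\omega_i$ be the old mark, $\xi_i$ the new mark before any reset, and $\rho_i$ the current value of $\rho_s$ for its source. Put $Q=\sum_i\rho_i$.

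Let $L$ be the sum of the absolute values of all marks reset up to time $t$. Call a move an *arrival* if the robot enters $G$ or settles, and let $A$ count arrivals. A fault removes at most one settled and one mobile robot. There are therefore at most $n+f(t)$ settlings, and $A\le3(n+f(t))$.

**Definition III.4.** With $\kappa=\min\{1/2,\ \mu/(4C_0)\}$, the *score* at time $t$ is
$$Z=\frac L2+\sum_i\big(\kappa\rho_i\omega_i-C_0\kappa^2\rho_i^2\big)-JA-(\Delta+2)Jf(t).$$

#### 2) Score versus momentum

**Lemma III.5.** If no push up to time $t$ is made at a vertex of positive weight, then
$$Z\ge\kappa\sum_i\rho_i\xi_i-\frac{\kappa\mu}4Q-CJ\big(n+f(t)\big).$$

*Proof.* Prefix each $P_v$ with its entrance edge, and let $j(P_v)$ be the sum of the marks along it. Put $M=\sum_va_v\,j(P_v)$. Then $|M|\le nJ$, and the paths using any one edge have total weight at most 1. The changes in $M$ are as follows.

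- Before resets, a push at a vertex $u$ leaves $M$ unchanged. A path through $u$ gains $z$ on its outgoing edge and loses $z$ on its incoming edge. The path ending at $u$ has weight zero.
- Before resets, the $i$-th entrance push adds $\rho_i(\xi_i-\omega_i)$.
- Resets change $M$ by at most $L$ in total.
- A fault changes at most $\Delta+1$ marks, and so changes $M$ by at most $CJ$ through them.
- With the weights for (b), covering or uncovering a vertex changes $M$ by at most $J$. This happens at most $C(n+f(t))$ times.

Hence $L+\sum_i\rho_i\omega_i\ge\sum_i\rho_i\xi_i-CJ(n+f(t))$. Substitute this in Definition III.4, using $L/2\ge\kappa L$ and $C_0\kappa^2\rho_i^2\le\kappa\mu\rho_i/4$. ∎

#### 3) The swarm versus a product measure

A *configuration* $X$ specifies the edges, the robots' positions and the marks. Give it the weight
$$\nu(X)=\prod_e\pi(j_e).$$
This does not depend on where the robots are, and an edge with mark zero contributes a factor 1.

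By memorylessness, we may attach the clocks to sites. A ring then occurs at a uniformly random site, and does nothing if that site has no mobile robot. Let $K(X,X')$ be the expectation, for one ring starting from $X$, of
$$e^{\text{increase in score}}\cdot\mathbf 1\{\text{the new configuration is }X'\}.$$
Put $\delta=e^{-J/3}$. From now on $J\ge C_1\ln n$, with $C_1$ sufficiently large.

**Lemma III.6.** For every $X'$, we have $\sum_X\nu(X)K(X,X')\le(1+\delta)\nu(X')$.

*Proof.* Write $b(u,v)=\tanh j(u,v)$ and $\sigma_u=\sum_{v\sim u}b(u,v)$.

First consider pushes at a site $u$ whose result, before resets, is a given $X''$. Its marks may be out of range. Every possible predecessor is obtained from $X''$ by shifting the marks at $u$. Let $S$ be the total $\nu$-weight of all shifts by elements of $\Lambda$. From each predecessor, Lemma III.2 shows that the push produces $X''$ with probability at most
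$$(1+Ce^{-J})\,\frac{\nu(X'')(1+\lambda\sigma_u(X''))}{S}.$$
The predecessors have total weight at most $S$. At an entrance, Lemma III.3 shows that this remains true after each is multiplied by its score factor $e^{\kappa\rho\omega-C_0\kappa^2\rho^2}$, because $\rho$ is the same for all of them. Excluding the score of resets, these pushes therefore contribute at most
$$\frac{1+Ce^{-J}}{2N}\,\nu(X'')\big(1+\lambda\sigma_u(X'')\big).\tag{1}$$
We now divide the outcomes leading to $X'$ into three kinds.

*Outcomes with no reset and no arrival.* Call a site *active* in $X'$ if it holds a mobile robot and is not the entrance of an uncovered source. Call a vertex *free* if it holds no mobile robot. Each neighbour of an active site is active or free.

For each inactive site, a ring that does nothing contributes at most $\nu(X')/N$. Every other outcome can be assigned to an active site $u$. In units of $\nu(X')/(2N)$, the contributions are at most

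- $1+\lambda\sigma_u+Ce^{-J}$ if the robot at $u$ has just pushed, by (1);
- $1-\lambda\sum_{v\text{ free}}b(u,v)_+$ if it has just tossed tails and stayed;
- $\lambda\sum_{v\text{ free}}b(v,u)_+$ if it has just stepped to $u$.

The sums are over neighbours of $u$. Since $b(u,v)_+-b(v,u)_+=b(u,v)$, the three terms add up to
$$2+Ce^{-J}+\lambda\sum_{v\text{ active}}b(u,v).$$
The last term cancels when summed over active $u$, by antisymmetry. These outcomes thus contribute at most $(1+Ce^{-J})\nu(X')$.

*Pushes with resets.* Here $X''$ differs from $X'$ on a nonempty set of edges at $u$. On these edges $X'$ has mark zero, and $X''$ has marks of absolute value greater than $J$. Put
$$\beta=\sum_{z\in\Lambda,\ |z|>J}\pi(z)e^{|z|/2}\le CJe^{-J/2}.$$
Summing (1) over $u$ and $X''$, with the score of the resets included, gives at most
$$C\big((1+\beta)^{\Delta+1}-1\big)\nu(X')\le CJe^{-J/2}\nu(X').$$

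*Arrivals.* At most $CN$ arrivals lead to $X'$. Each has probability at most $1/N$, preserves $\nu$, and has score $-J$. They contribute at most $Ce^{-J}\nu(X')$.

The three errors add up to at most $\delta$. ∎

**Proposition III.7.** From every initial configuration and against every adversary,
$$\mathbb Ee^Z\le\exp\big(CnJ+te^{-J/4}\big).$$

*Proof.* Condition on the adversary's private randomness and on the times of the $m$ rings in $[0,t]$, but not on their sites. The execution consists of $m$ rings alternating with $m+1$ blocks of faults, some possibly empty.

At most $Cn^2J^C$ configurations lead to a given $X'$ by one fault. Each has weight at most $e^{(\Delta+1)J}\nu(X')$, because $e^{-J}\le\pi\le1$ on $[-J,J]$. Including the score of the fault, their total weight is at most $\varepsilon\nu(X')$, where $\varepsilon=Cn^2J^Ce^{-J}$.

The block chosen by the adversary may depend on the whole history. We bound its contribution by the sum over *all* finite sequences of faults. This multiplies a bound proportional to $\nu$ by at most $\sum_{r\ge0}\varepsilon^r\le1+\delta$.

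Let $X_0$ be the initial configuration. By induction over rings and blocks, using Lemma III.6,
$$\mathbb E\big[e^Z\mathbf 1\{\text{the final configuration is }X\}\big]\le(1+\delta)^{2m+1}\frac{\nu(X)}{\nu(X_0)}.$$
There are at most $e^{CnJ}$ configurations, each with weight between $e^{-CnJ}$ and 1. Finally, $m$ is Poisson with mean $Nt\le2nt$, so
$$\mathbb E(1+\delta)^{2m+1}\le2e^{6n\delta t}\le2\exp(te^{-J/4}).$$
Summing over $X$ gives the claim. ∎

#### 4) Proof of Theorem III.1

*Part (a).* Fix a target $v$, and let $s$ be the source of $P_v$. Now $Q$ is the number of pushes at $o_s$. The values drawn in these pushes form an initial segment of an i.i.d. sequence $\xi^{(1)},\xi^{(2)},\dots$. Imagine that the coin is tossed at every ring of $o_s$.

By Lemma III.3 and Chernoff bounds, both of the following hold except with probability $Ce^{-ct}$:

- At least $t/4$ rings of $o_s$ in $[0,t]$ show heads.
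- $\xi^{(1)}+\dots+\xi^{(p)}\ge\mu p/2$ for every $p\ge t/8$.

Suppose also that $f(t)\le f$ and that $v$ is uncovered throughout $[0,t]$. At most $f+1$ rings of $o_s$ find $s$ uncovered, so $Q\ge t/8$. No push is made at $v$. Lemma III.5 gives
$$Z\ge\frac{\kappa\mu}{32}t-CJ(n+f)\ge\frac{\kappa\mu}{64}t,$$
provided the constant in the theorem is large enough. By Proposition III.7 and Markov's inequality, this has probability at most $e^{-ct}$. A union bound over $v$ proves (a).

*Part (b).* We may assume $\mathbb Ef(t)<\infty$. Use the second choice of weights, for which Lemma III.5 always applies. Each $\rho_i$ is determined before $\xi_i$ is drawn, so $\mathbb E\sum_i\rho_i\xi_i=\mu\,\mathbb EQ$. By Jensen's inequality and Proposition III.7,
$$\tfrac34\kappa\mu\,\mathbb EQ-CJ\big(n+\mathbb Ef(t)\big)\le\mathbb EZ\le CnJ+te^{-J/4}.$$
At every time, $\sum_s\rho_s=|U|/\tau$. Each entrance rings at rate 1. A ring either settles a robot on an uncovered source or is a push with probability $1/2$. Therefore
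$$\frac1\tau\,\mathbb E\int_0^t|U(t')|\,dt'\le2\,\mathbb EQ+n+\mathbb Ef(t).$$
The two displays give (b), since $e^{-J/4}\le n^{-5}$. ∎

### B. Synchronous time and multiple sources

With many sources and no faults, Theorem III.1(b) covers any fixed fraction of the vertices, short of all, in time $O(\tau\log n)$. It does not say this of the last vertex. In synchronous time we can reach the last vertex quickly, and also remove the logarithm from the cost of a fault.

In this section a vertex may hold $4\Delta+4$ robots, one of them settled whenever any is present. At most one robot crosses an edge of $G$ per round. Settled robots compute, and exchange a constant number of messages with their neighbours in each round. Faults occur between rounds: $f_i$ of them just before round $i$. We write $U(t)$ for the uncovered set at the end of round $t$.

The rule uses a set $\mathcal T$ of time scales, each at least 4. The symbol $\operatorname{avg}$ denotes the average over $R\in\mathcal T$. The registers are:

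- on each edge, a *debt* $r(u,v)=-r(v,u)\in(-1,1)$, the fraction of a robot that $u$ owes to $v$;
- on each edge and for each $R$, a *velocity* $x^R(u,v)=-x^R(v,u)\in[-1,1]$;
- at each non-source vertex and for each $R$, a *credit* $g^R_v\in[0,1]$.

Each covered endpoint keeps a copy of an edge register. Copies that disagree after a fault are averaged. By convention, an edge without a covered endpoint has zero registers, and an uncovered non-source vertex has credits 1. A robot that settles inherits these values.

Put $\eta=1/(4\Delta)$ and $m_0=2\Delta+4$. The *load* and *demand* of a non-source vertex are
$$m_v=\#\{\text{robots at }v\}+\sum_{u\sim v}r(u,v)+\operatorname{avg}g^R_v,\qquad q_v=\min\{1,(m_0-m_v)_+\}.$$
At sources, $q$ and all $g^R$ are defined to be zero. Write $\nabla q(u,v)=q_v-q_u$.

> **Algorithm 2.** One synchronous round.
>
> 1. Robots enter until every source holds at least $\Delta+1$.
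> 2. Compute $F=\eta\operatorname{avg}\big[(1-1/R)x^R\big]+\eta^2\nabla q$. On an edge with $F(u,v)>0$, *cancel* the flow if $u$ is a non-source with $m_u\le m_0-2$, or $v$ is a source, or $m_v\ge m_0+1$.
> 3. Add $F$ to $r$. Wherever $r(u,v)\ge1$, move a mobile robot from $u$ to $v$ and subtract 1 from $r(u,v)$. Replace each $g^R$ by $g^R+(q-g^R)/R$, using the demands from step 2.
> 4. Compute the new demands $q'$. Replace each $x^R$ by $(1-1/R)x^R+\eta\nabla q'$, clipped to $[-1,1]$.

**Theorem III.8.** Let $T\ge\max(\tau,4)$ be a power of two. Run Algorithm 2 for $t$ rounds from any configuration, and let $f=f_1+\dots+f_t$.

**(a)** If $\mathcal T=\{T\}$, then
$$|U(t)|\le C\Big(ne^{-t/(CT)}+\sum_{i\le t}f_i\,e^{-(t-i)/(CT)}\Big).$$

**(b)** If $\mathcal T=\{T\}$ and $t\ge C(T\ln(k+1)+f)$, then every vertex is covered at the end of one of these rounds.

**(c)** If $\mathcal T=\{4,8,\dots,T\}$, then $U(i)$ is empty for all but at most $C(T\ln T\ln n+f\ln^2T)$ of the rounds $i\le t$.

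The proof is in the Appendix. It treats registers as real numbers. Its estimates depend on a fault only through the total change it makes to registers and robot counts. Rounding the registers to $O(\log(nT))$ bits therefore has the effect of adding $(nT)^{-10}$ to each $f_i$.

**Corollary III.9.** Suppose the robots know $k$ and the round number, but not $\tau$. If at most $f$ faults occur, they can cover each vertex within $O(\mathrm{OPT}\log(k+1)+f)$ rounds. Alternatively, they can have all vertices covered simultaneously within $O((\mathrm{OPT}+f)\log^2n)$ rounds. Without faults, the competitive ratio is $O(\log(k+1))$.

*Proof.* Try $T=4,8,16,\dots$, each for $\lceil2CT\ln(k+1)\rceil$ rounds. Once $T$ exceeds the known bound on $n$, keep it. Part (b) allows any initial configuration, so the first trial with $T\ge\tau$ and $T\ln(k+1)\ge f$ succeeds. If there is no such trial, the final value of $T$ satisfies $T\ln(k+1)<f$, and (b) gives $O(f)$ rounds in total.

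For simultaneous coverage, use (c) in the same way, with trials of length $\Theta(T\log^2n)$. In both cases recall that $\tau=O(\mathrm{OPT})$. ∎

## IV. Evaluation

We have not run simulations. We instead compare the bounds with what any algorithm can achieve.

**Proposition IV.1.** Consider one source, an initially empty environment, and $n>\Delta+1$, in either time model. Against any algorithm:

1. $f$ faults can delay the first covering of some vertex to expected time $\Omega(n+f)$.
2. At any time, $n$ faults can force a further $\Omega(n^2)$ expected units of uncovered time, summed over vertices.

*Proof.* Robots enter at a bounded rate, and settled robots never move. Covering half the vertices of an empty environment therefore takes time $\Omega(n)$ with probability bounded away from zero. Since $n$ faults empty the environment, this proves the second claim and the term $n$ in the first. For the term $f$, the adversary removes each robot as soon as possible after it enters. No robot then gets beyond the neighbours of the source for expected time $\Omega(f)$. ∎

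For one source $\tau=n$. Hence Theorem III.8(b) is optimal up to a constant, and both parts of Theorem III.1 are optimal up to a factor $\log n$. For several sources, Hsiang et al. [2] show that the factor $\log(k+1)$ is needed by a class of strategies in their model. We do not claim a matching lower bound in ours.

## V. Discussion

The settled robots of a dispersing swarm need not be reliable. An arbitrary local fault can be made to cost a logarithmic delay in asynchronous time and a constant delay in synchronous time. The robots never detect a fault or repair a data structure. The direction of travel is held in a sum over many edges, which one fault can barely change.

Several questions remain. We do not know whether the logarithm in Theorem III.1 is needed, or whether constant memory suffices. When settled robots keep crashing, we bound the time to simultaneous coverage only in the synchronous model. It would be valuable to have that bound, and the competitive ratio, with Poisson clocks and two robots per vertex.

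Our proofs also use bounded degree and routes that stay open throughout the window considered. Environments that remain connected while every route keeps changing seem to need a further idea.

## VI. Supplementary Appendix

### A. Proof of Lemma III.2

We have $|\cosh(x+iy)|^2=\cosh^2x-\sin^2y\ge\cosh^2x\cos^2y$. Hence $w$ is analytic on the strip $|y|\le1$, and there $|w(x+iy)|\le2^dw(x)$. Shifting the contour gives
$$|\hat w(\theta)|\le2^de^{-|\theta|}\int w,\qquad\text{where }\hat w(\theta)=\int w(x)e^{-i\theta x}dx.$$
Since $w'=-w\sigma$ is a Schwartz function, Poisson summation gives
$$\frac1J\Big|\sum_{z\in\Lambda}w(z)\sigma(z)\Big|\le\sum_{m\in\mathbb Z}2\pi|m|J\,|\hat w(2\pi mJ)|\le Ce^{-J}\int w.$$
In this display $\pi$ is the usual constant. Finally, $|w'|\le dw$ implies $\int w\le e^dJ^{-1}\sum_{z\in\Lambda}w(z)$. ∎

### B. Proof of Lemma III.3

Let $\zeta$ have law proportional to $\pi$ on $\Lambda$. From $e^{-|z|}\le\pi(z)\le2e^{-|z|}$ we get $\mathbb Ee^{3|\zeta|/4}\le C$ and $\mathbb P(|\zeta|\ge1)\ge c$, with absolute constants.

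By symmetry, $\xi$ has density exactly $1+\lambda\tanh z\le2$ with respect to the law of $\zeta$. This gives its exponential moment, and $\mu=\lambda\mathbb E[\zeta\tanh\zeta]\ge c$. For $|\theta|\le1/2$,
$$\mathbb Ee^{\theta\zeta}=\mathbb E\cosh(\theta\zeta)\le1+\theta^2\,\mathbb E\big[\zeta^2e^{|\zeta|/2}\big]\le e^{C_0\theta^2}.\qquad∎$$

### C. Proof of Theorem III.8

Unprimed quantities refer to the start of a round, after its faults. Primed quantities refer to its end. Norms are Euclidean unless marked otherwise, and each edge is counted once. Put $\ell=|\mathcal T|$.

**The rule is feasible.** We have $|F|\le2\eta$, so a load changes by at most $2\eta\Delta+1/4<1$ in a round. A load exceeds the number of robots by an amount in $(-\Delta,\Delta+1)$.

A robot moves only in the direction of an uncancelled flow. A non-source sender has $m_u>2\Delta+2$, and so has more than $\Delta+1$ robots. A source has at least $\Delta+1$. Thus no settled robot has to move, and all sources end the round covered. A receiver has $m_v<2\Delta+5$, so it starts with at most $3\Delta+4$ robots and ends with at most $4\Delta+4$.

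An uncovered non-source vertex has load below $\Delta+1$, so $q_v=q'_v=1$. The updates therefore preserve our conventions for uncovered vertices and for edges between them. No computation is needed where there is no robot.

**Energy.** Let $\phi(m)=\int_m^\infty\min\{1,(m_0-y)_+\}\,dy$, and define
$$E=\sum_{v\text{ non-source}}\phi(m_v)+\tfrac12\operatorname{avg}\big(\|x^R\|^2+\|g^R\|^2\big).$$
Loads are bounded, so $\phi(m_v)\le Cq_v^2$ and $E\le Cn$. A fault changes $E$ by at most $C$. At the end of a round $|U|\le2E$, because uncovered vertices have credits 1.

Let $\chi^R$ be the amount removed by clipping in step 4. Put
$$D_R=\frac{\|x^R\|^2+\|q-g^R\|^2}{2R}+\frac18\|q'-q\|^2+\|\chi^R\|_1,\qquad D=\operatorname{avg}D_R.$$

**Lemma VI.1.** $E'\le E-D$.

*Proof.* The function $\phi$ is convex, with a 1-Lipschitz derivative equal to minus the demand. Hence
$$\phi(m'_v)-\phi(m_v)\le-q'_v(m'_v-m_v)-\tfrac12(q'_v-q_v)^2.$$
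Moving a robot while reducing the debt changes no load. Summing over vertices, the change in $\sum\phi$ is therefore at most
$$-\langle F,\nabla q'\rangle-\operatorname{avg}\langle q',g'^R-g^R\rangle-\tfrac12\|q'-q\|^2.\tag{2}$$
If a flow from $u$ to $v$ was cancelled, then $q'_u=1$ or $q'_v=0$, since loads change by less than 1. In either case $\nabla q'(u,v)\le0$. Thus (2) remains an upper bound when $F$ is replaced by its value before cancellation.

All terms are now averages over scales, so fix $R$ and omit it from the superscripts. Put $\bar x=(1-1/R)x$ and $z=\bar x+\eta\nabla q'$. Then
$$
\begin{aligned}
\tfrac12\|z\|^2-\tfrac12\|\bar x\|^2-\langle\eta\bar x+\eta^2\nabla q,\nabla q'\rangle
&=\tfrac12\eta^2\big(\|\nabla(q'-q)\|^2-\|\nabla q\|^2\big)\\
&\le\Delta\eta^2\|q'-q\|^2\le\tfrac1{16}\|q'-q\|^2.
\end{aligned}
$$
Clipping gives $\frac12\|x'\|^2\le\frac12\|z\|^2-\|\chi\|_1$. Damping gives $\frac12\|\bar x\|^2\le\frac12\|x\|^2-\|x\|^2/(2R)$.

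For the credits, put $d=g'-g=(q-g)/R$. Then
$$
\begin{aligned}
\tfrac12\|g'\|^2-\tfrac12\|g\|^2-\langle q',d\rangle
&=-R\|d\|^2-\langle q'-q,d\rangle+\tfrac12\|d\|^2\\
&\le-\frac{\|q-g\|^2}{2R}+\tfrac14\|q'-q\|^2,
\end{aligned}
$$
since $R\ge4$. Adding these bounds to the last term of (2), and averaging, proves the lemma. ∎

**Lemma VI.2.** The energy at the end of round $t$ satisfies
$$E(t)\le C\Big(ne^{-ct/(\ell T)}+\sum_{i\le t}f_i\,e^{-c(t-i)/(\ell T)}\Big).$$

*Proof.* Write $x=x^T$ and $g=g^T$. Regard $P_v$ as a unit flow in $G_0$. For a function $h$ on the vertices, put $Y(h)=T^{-1}\sum_vh_vP_v$. Definition II.2 and Cauchy–Schwarz give
$$\|Y(h)\|_\infty\le\|h\|_\infty,\qquad\|Y(h)\|\le\|h\|.$$
Since $q'$ vanishes at sources, $\langle\nabla q',Y(h)\rangle=\langle q',h\rangle/T$.

Let $H=\langle x,Y(g)\rangle$. Then $|H|\le\ell E$, and a fault changes $H$ by at most $C$. In a round,
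$$
\begin{aligned}
H'-H&=\langle x'-x,Y(g')\rangle+\langle x,Y(g'-g)\rangle\\
&\ge\frac\eta T\langle q',g'\rangle-\frac{\|x\|\,\|g'\|}T-\|\chi^T\|_1-\frac{\|x\|\,\|q-g\|}T\\
&\ge\frac{\eta}{2T}\|g'\|^2-CD_T.
\end{aligned}
$$
The last step uses $\|q'-g'\|\le\|q'-q\|+\|q-g\|$ and Young's inequality.

Put $W=E-\varepsilon H/\ell$, for a sufficiently small constant $\varepsilon>0$. Then $E/2\le W\le2E$. Since $D_T\le\ell D$, Lemma VI.1 gives
$$W'\le W-\frac D2-\frac{c}{\ell T}\|g'\|^2.$$
Moreover, $E\le C(\|q\|^2+TD)$, and $\|q\|^2\le2\|g'\|^2+2\|q-g\|^2\le2\|g'\|^2+4\ell TD$. Hence $W'\le(1-c/(\ell T))W$. Each fault adds at most $C$ to $W$, and the lemma follows. ∎

**Part (a).** Apply Lemma VI.2 with $\ell=1$, and use $|U|\le2E$.

**Part (b).** By Lemma VI.2, there is $t_0\le CT\ln(k+1)$ with $E(t_0)\le C(n/k+f)\le C(T+f)$. By Lemma VI.1, the sum of $D$ over the remaining rounds is at most $C(T+f)$.

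Suppose $v$ is uncovered at the end of each of these rounds. In each one, the sum of the velocities along $P_v$ increases by at least
$$\eta-\frac{\|x\|}{\sqrt T}-\|\chi\|_1\ge\frac\eta2-CD.$$
This sum lies in $[-T,T]$, and a fault changes it by at most $C$. Therefore $t-t_0\le C(T+f)$, which proves (b).

**Part (c).** By Lemma VI.2, there is $t_0\le C\ell T\ln n$ with $E(t_0)\le C(1+f)$. We may assume $t>t_0$. Below, sums over rounds run from $t_0+1$ to $t$. By Lemma VI.1, $\sum D\le C(1+f)$. We show that an uncovered vertex forces dissipation at some scale.

Fix $R$. For the analysis, let $h^R$ be zero at the start of round $t_0+1$. At the end of every round, replace it by $(1-1/R)h^R+q'/R$. Faults do not alter it, and it vanishes at sources. In each round consider the errors
$$x^R-\eta R\,\nabla h^R\quad\text{on the edges of }G_0,\qquad g'^R-h^R\quad\text{on the vertices}.$$
Initially their entries have absolute value at most 1. By steps 3 and 4, each error is multiplied by $1-1/R$ from one round to the next. It is then perturbed, in $\ell_1$ norm, by at most $\|\chi^R\|_1$ plus $C$ for each intervening fault.

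Sum the resulting geometric series. We obtain numbers $e_R\ge0$, one for each round, with the following two properties. The absolute errors on any $2R$ edges, or any $2R$ vertices, add up to at most $Re_R$. Also,
$$\sum e_R\le C\Big(R+f+\sum\|\chi^R\|_1\Big).\tag{3}$$

Suppose $q_v=1$ at the start of a round. List the vertices of $P_v$ from $v$ to its source, and pad the list with copies of the source. Let $A_p$ be the mean of $q$ over the first $p$ entries. Thus $A_1=1$. Put $\beta_R=\sqrt{D_R}+e_R$.

Over the first $2R$ entries, $h^R$ varies by at most
$$\frac{\sqrt{2R}\,\|x^R\|+Re_R}{\eta R}\le C\beta_R.$$
For $R/4\le p\le2R$, the mean of $|q-h^R|$ over the first $p$ entries is at most
$$\frac{\|q-g^R\|}{\sqrt p}+\frac{Re_R}p\le C\beta_R.$$
Here we used $|q-g'^R|\le|q-g^R|$, and the fact that the padding contributes zero.

It follows that $|A_1-A_4|\le C\beta_4$, and that $|A_R-A_{2R}|\le C\beta_R$ for $R<T$. Also $A_T\le C\beta_T$, because the first $T$ entries include the source. Adding these inequalities gives $1\le C\sum_R\beta_R$. Since $\big(\sum_R\sqrt{D_R}\big)^2\le\ell^2D$, every such round satisfies
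$$\ell^2D+\sum_Re_R\ge c.$$
By (3) and $\sum_R\|\chi^R\|_1\le\ell D$, there are at most $C(T+\ell^2(1+f))$ such rounds.

Finally, a vertex uncovered at the end of a round has demand 1 at the start of the next, unless a fault intervenes. The number of rounds that end with an uncovered vertex is therefore at most
$$t_0+f+1+C\big(T+\ell^2(1+f)\big)\le C\big(T\ln T\ln n+f\ln^2T\big).\qquad∎$$
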